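\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\hh}{\mathrm h}
\newcommand{\sB}{\mathcal B}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sW}{\mathcal W}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vi}{V}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
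\newtheorem*{notation*}{Notation}
\numberwithin{table}{section}

\begin{document}

\title{Unions of lines in $\PP^6$ and the Hurwitz space $\sH_{12,8}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of machine computation, of the theorem of Schreyer and Tanturri that the Hurwitz space $\sH_{12,8}$ is unirational. Five quadrics in $\PP^6$ link a curve of genus $8$ with a secant line to a curve of genus $12$ carrying a pencil of degree $8$. The existence of such links and the dominance of the construction both follow by partially smoothing a union of $32$ lines.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\sH_{g,d}$ be the Hurwitz space of simply branched covers of $\PP^1$ of degree $d$ and genus $g$. It is classically unirational for $d\le 5$. For $d\ge 6$ and $g\ge 10$, unirationality has been obtained case by case, usually through a construction whose dominance is certified by a computer. This paper gives a new proof of the main result of \cite{ST}.

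\begin{theorem*}[Theorem \ref{main}]
The Hurwitz space $\sH_{12,8}$ and the Brill--Noether spaces $\sW^1_{12,8}\cong\sW^4_{12,14}$ are unirational.
\end{theorem*}

We study complete intersections of five quadrics in $\PP^6$ of the form
\[
Z=C\cup L\cup D,
\]
where $C$ has genus $12$, $D$ has genus $8$, and $L$ is a line meeting $C$ three times and $D$ twice. The three points of $C\cap L$ determine a pencil of degree $8$ on $C$. The curve $Z$ has $31$ nodes, and by deforming a union of lines we find a family of such curves of dimension at least $115-31=84$. Two dimension counts then finish the proof. Seen from $D\cup L$, the family is unirational. Seen from $C\cup L$, it dominates $\sW^1_{12,8}$.

The earlier proofs, recalled in Section \ref{hurwitz}, pass through curves of genus $10$. These are themselves obtained by a double liaison, and both stages are checked by Gr\"obner basis computations over a finite field. Here there is a single link, and the only example to be checked is a partition of the subsets of $\{1,\dots,5\}$. Beyond standard facts on curves and surfaces, we use only the classical irreducibility of the Hurwitz spaces and of $\sM_g$.

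Section \ref{hurwitz} contains the background and a discussion of previous work. In Section \ref{links} we introduce the curves $Z$ and extract the pencil. In Section \ref{lines} we construct them. In Section \ref{unirat} we parametrize the auxiliary curves of genus $8$ and prove the theorem.

\begin{notation*}
We work over $\CC$. The genus of a nodal curve is its arithmetic genus. We write $\GG=\GG(5,\HH^0(\sO_{\PP^6}(2)))$ for the Grassmannian of $5$-dimensional spaces of quadrics, which has dimension $5\cdot 23=115$. A complete intersection of five quadrics is regarded as a point of $\GG$.
\end{notation*}

\section{Hurwitz spaces and earlier constructions}\label{hurwitz}

Let $\sW^r_{g,d}$ be the space of pairs $(C,A)$, where $C$ is a smooth connected curve of genus $g$ and $A$ is a line bundle of degree $d$ with $\hh^0(A)\ge r+1$. The map $A\mapsto\omega_C\otimes A^{-1}$ identifies $\sW^1_{12,8}$ with $\sW^4_{12,14}$.

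By the theorem of Clebsch and Hurwitz, $\sH_{g,d}$ is irreducible; see \cite{Fulton}. We recall a well-known consequence.

\begin{lemma}\label{irreducible}
The space $\sW^1_{12,8}$ is irreducible of dimension $35$, and the natural map $\sH_{12,8}\to\sW^1_{12,8}$ is dominant.
\end{lemma}

\begin{proof}
By its determinantal description \cite[Chapter XXI]{ACG}, every component of $\sW^1_{12,8}$ has dimension at least $\dim\sM_{12}+\rho=33+2$, where $\rho$ is the Brill--Noether number. Consider pencils of degree $8$ whose moving part has degree $e$ and $b\le 22+2e$ distinct branch points. By Riemann's existence theorem they depend on at most $(b-3)+(8-e)$ parameters. This number is $35$ for $e=8$ and $b=38$, that is, for simply branched covers of degree $8$, and is smaller in all other cases.
\end{proof}

Schreyer and Tanturri \cite[Theorem 4.3]{ST} parametrize $\sW^4_{12,14}$ by means of matrix factorizations on cubic threefolds, starting from curves of genus $10$ and degree $13$ in $\PP^4$. They observe that a link by three cubics can replace the matrix factorizations, and Keneshlou and Tanturri carry this out in \cite[Remark 3.3]{KT}. This is the simplest previous proof known to us. Both proofs need the unirationality of $\sM_{10,5}$, which comes from Gei\ss's computer-verified double liaison in $\PP^1\times\PP^2$ \cite{Geiss}. Both also need a computed example in $\PP^4$.

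The work closest to ours in method is Verra's \cite{Verra}; see also \cite[\S 2.3]{Farkas}. He uses five quadrics in $\PP^6$ to link curves of genus and degree $(8,14)$ to curves of type $(14,18)$, and curves of type $(9,15)$ to curves of type $(12,17)$. This gives the unirationality of $\sM_{14}$ and $\sM_{12}$. Our curves $Z$ are specializations of both links, and Lemma \ref{liaison} is the standard liaison formula, cf.\ \cite[Lemma 4.1]{Verra}. What we add is the use of the trisecant line to reach $\sW^1_{12,8}$, and the existence proof of Section \ref{lines}. The idea of smoothing selected nodes of a union of lines goes back to Severi \cite{Severi}; see also \cite{HH}.

\section{Linked triples and pencils of degree eight}\label{links}

As motivation, let $(C,A)\in\sW^1_{12,8}$ be general and let $T$ consist of three points of a divisor of $|A|$. Then $\omega_C\otimes A^{-1}(T)$ should embed $C$ in $\PP^6$ as a curve of degree $17$ on which the points of $T$ are collinear. This curve should lie on $28-23=5$ quadrics, and these contain the line through $T$. We will not use these expectations, but they suggest the following definition.

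\begin{definition}\label{triple}
A \emph{linked triple} is a nodal complete intersection $Z\subset\PP^6$ of five quadrics, written as a union $Z=C\cup L\cup D$ of connected curves without common components, such that
\begin{enumerate}
\item[(a)] $C$ has genus $12$ and degree $17$, and $D$ has genus $8$ and degree $14$;
\item[(b)] $L$ is a line meeting $C$ in three points and $D$ in two points;
\item[(c)] $\hh^0(\sO_C(1))\le 7$ and $\hh^0(\sO_D(1))\le 7$.
\end{enumerate}
We call the triple \emph{smooth} if $C$ and $D$ are smooth.
\end{definition}

\begin{lemma}\label{liaison}
Let $Z=X\cup Y\subset\PP^6$ be a nodal complete intersection of five quadrics, where the curves $X$ and $Y$ have no common component. Then, for every $k$,
\[
\hh^0(\sI_Y(k))=\hh^0(\sI_Z(k))+\hh^0(\omega_X(k-3)).
\]
\end{lemma}

\begin{proof}
We have $\omega_Z=\sO_Z(3)$ and $\omega_Z|_X=\omega_X(X\cap Y)$. Hence $\sI_Y/\sI_Z=\sO_X(-X\cap Y)=\omega_X(-3)$. Since $Z$ is a complete intersection, $\HH^1(\sI_Z(k))=0$, and the formula follows.
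\end{proof}

\begin{proposition}\label{pencil}
Let $C\cup L\cup D$ be a smooth linked triple and let $T=C\cap L$.
\begin{enumerate}
\item The curves $C$ and $D$ span $\PP^6$ and are linearly normal.
\item We have $\hh^0(\sI_{C\cup L}(2))=5$ and $\hh^0(\sI_{D\cup L}(2))=6$.
\item The line bundle $A=\omega_C(-1)\otimes\sO_C(T)$ has degree $8$ and $\hh^0(A)=2$, and $T$ is contained in a divisor of $|A|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $X=D\cup L$, the bundle $\omega_X(-2)$ has degrees $-12$ and $-2$ on the two components. For $X=C\cup L$ the degrees are $-9$ and $-1$. In both cases there are no sections, so Lemma \ref{liaison} with $k=1$ shows that neither $C$ nor $D$ lies in a hyperplane. Together with condition (c), this proves (1).

Riemann--Roch now gives $\hh^0(\omega_D(-1))=0$ and $\hh^0(\omega_C(-1))=1$. Lemma \ref{liaison} with $k=2$, applied to $X=D$ and to $X=C$, proves (2).

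Finally, $\deg A=22-17+3=8$. By (1), the sections of $\omega_C\otimes A^{-1}=\sO_C(1)(-T)$ are the linear forms vanishing on $L$. Thus $\hh^1(A)=5$ and $\hh^0(A)=2$. The last assertion holds because $A(-T)=\omega_C(-1)$ has a nonzero section.
\end{proof}

\section{Linked triples from unions of lines}\label{lines}

\subsection{Thirty-two lines}

Choose ten linear forms $a_1,b_1,\dots,a_5,b_5$ on $\PP^6$, any seven of which are independent, and set $q_i=a_ib_i$. The complete intersection $Z_0=\Vi(q_1,\dots,q_5)$ is the union of the $32$ lines
\[
\Lambda_I=\{a_i=0 \text{ for } i\in I,\ \ b_i=0\text{ for } i\notin I\},\qquad I\subset\{1,\dots,5\}.
\]
At most six of the ten forms vanish at any point. Hence two lines meet exactly when their index sets differ by one element, and no three are concurrent. So $Z_0$ is nodal, with nodes
\[
p_{i,I}=\Lambda_I\cap\Lambda_{I\cup\{i\}},\qquad i\notin I.
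\]
We call $i$ the \emph{direction} and $I$ the \emph{label} of this node. For $j\ne i$, exactly one of $a_j,b_j$ vanishes at $p_{i,I}$, namely $a_j$ if $j\in I$ and $b_j$ otherwise.

We divide the lines among three curves $D_0$, $L_0$, $C_0$ as in Table \ref{partition}, where $125$ stands for $\{1,2,5\}$, and so on.

\begin{table}[ht]
\caption{The index sets of the lines of $D_0$, $L_0$ and $C_0$.}\label{partition}
\begin{tabular}{cccc}
\toprule
$|I|$ & $D_0$ & $L_0$ & $C_0$\\
\midrule
$0$ & $\emptyset$ & & \\
$1$ & all five & & \\
$2$ & $12,\,23,\,34,\,45,\,15$ & & $13,\,14,\,24,\,25,\,35$\\
$3$ & $125,\,145,\,345$ & $234$ & $123,\,124,\,134,\,135,\,235,\,245$\\
$4$ & & & all five\\
$5$ & & & $12345$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{example}
$Z_0=C_0\cup L_0\cup D_0$ is a linked triple.
\end{lemma}

\begin{proof}
Attaching a line to a connected curve at $m\ge1$ nodes raises the genus by $m-1$, and raises $\hh^0(\sO(1))$ by at most $\hh^0(\sO_{\PP^1}(1-m))$. Build $D_0$ by reading its column downwards. After the first line, five lines are attached with $m=1$ and eight with $m=2$. Build $C_0$ by reading upwards. After the first line, five lines are attached with $m=1$, ten with $m=2$, and $\Lambda_{13}$ with $m=3$. So the genera are $8$ and $12$, and in both cases $\hh^0(\sO(1))\le 2+5$. The line $L_0$ meets $\Lambda_{23},\Lambda_{34}\subset D_0$ and $\Lambda_{24},\Lambda_{1234},\Lambda_{2345}\subset C_0$.
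\end{proof}

Let $N$ be the set of nodes at which two of the curves $C_0,L_0,D_0$ meet, and let $N_i\subset N$ consist of those of direction $i$. Table \ref{nodes}, read off from Table \ref{partition}, lists these $31$ nodes.

\begin{table}[ht]
\caption{The nodes to be preserved.}\label{nodes}
\begin{tabular}{clc}
\toprule
$i$ & labels of the nodes in $N_i$ & $|N_i|$\\
\midrule
$1$ & $3,\ 4,\ 23,\ 25,\ 34,\ 234,\ 345$ & $7$\\
$2$ & $4,\ 5,\ 34,\ 45,\ 145,\ 345$ & $6$\\
$3$ & $1,\ 5,\ 12,\ 15,\ 24,\ 125,\ 145$ & $7$\\
$4$ & $1,\ 2,\ 12,\ 23,\ 35,\ 125$ & $6$\\
$5$ & $2,\ 3,\ 14,\ 23,\ 234$ & $5$\\
\bottomrule
\end{tabular}
\end{table}

The next lemma is of Cayley--Bacharach type, cf.\ \cite{EGH}. Its proof is the halving argument familiar from Reed--Muller codes.

\begin{lemma}\label{independent}
For every node $p$ of direction $i$, the set $N_i\cup\{p\}$ imposes independent conditions on quadrics.
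\end{lemma}

\begin{proof}
Represent the nodes by vectors. Call a nonempty set $R$ of nodes of direction $i$ a \emph{$k$-support} if there are constants $c_r\neq0$ such that $\sum_{r\in R}c_rf(r)=0$ for all forms $f$ of degree $k$. Such a set has at least two elements.

An index $j\ne i$ splits $R$ into two parts, according to whether the label contains $j$. If $R$ is a $k$-support with $k\ge1$, then each nonempty part is a $(k-1)$-support, as one sees by applying the relation to multiples of $a_j$ and of $b_j$. For some $j$ both parts are nonempty. Therefore a $1$-support has at least four elements, and a $2$-support has at least eight.

Suppose that $N_i\cup\{p\}$ contains a $2$-support $R$. By Table \ref{nodes}, $i\in\{1,3\}$ and $R=N_i\cup\{p\}$. Exactly two labels in $N_1$ do not contain $3$, and exactly two labels in $N_3$ do not contain $1$. Splitting $R$ by $j=3$ or $j=1$ respectively, we get a $1$-support with two or three elements, a contradiction.
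\end{proof}

\subsection{Smoothing the other nodes}

\begin{theorem}\label{existence}
There is an irreducible locally closed subvariety $\Sigma\subset\GG$ of dimension at least $84$ whose points are smooth linked triples.
\end{theorem}

\begin{proof}
Let $U$ be a complement of $\langle q_1,\dots,q_5\rangle$ in $\HH^0(\sO_{\PP^6}(2))$. Then $U^5$ is a chart of $\GG$ around $Z_0$, in which $u=(u_1,\dots,u_5)$ corresponds to
\[
Z_u=\Vi(q_1+u_1,\dots,q_5+u_5).
\]
We work in a small analytic neighborhood of $u=0$. There $Z_u$ is a curve, smooth outside small neighborhoods of the nodes of $Z_0$.

Let $p$ be a node of direction $i$, and dehomogenize near $p$. The functions $a_i$, $b_i$ and $q_j$ for $j\ne i$ are local coordinates at $p$. So the four equations $q_j+u_j=0$ with $j\neq i$ define near $p$ a smooth surface with coordinates $a_i,b_i$, on which $Z_u$ is the zero locus of $a_ib_i+u_i$. By the Morse lemma with parameters, a change of coordinates depending holomorphically on $u$ turns this function into $xy+t_p(u)$, where $t_p(u)$ is its critical value. Thus the node persists if $t_p(u)=0$ and is smoothed otherwise. The critical point lies at distance $O(|u|)$ from $p$, so
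\[
t_p(u)=u_i(p)+O(|u|^2).
\]

The linear parts belonging to different directions involve different components of $u$. Moreover, the $q_j$ vanish at all nodes, so Lemma \ref{independent} holds for the quadrics in $U$. It follows that, for every node $p\notin N$, the $32$ functions $t_n$ with $n\in N\cup\{p\}$ have independent differentials at $0$. Hence
\[
M=\{u \mid t_n(u)=0\text{ for all }n\in N\}
\]
is a smooth germ of dimension $115-31=84$, on which no $t_p$ with $p\notin N$ vanishes identically. For $u$ in a dense open subset $M'\subset M$, the $31$ preserved nodes are the only singularities of $Z_u$.

Over $M$ the family has local equation $xy=0$ at each preserved node. Separating the two branches there gives a proper flat family with central fiber $C_0\sqcup L_0\sqcup D_0$. After shrinking $M$, it is a disjoint union of three proper flat families $C_u$, $L_u$, $D_u$. Each of these curves embeds in $Z_u$, because the two branches at a preserved node belong to different families. The degrees, the genera and the numbers of intersection points are constant. By semicontinuity of $\hh^0(\sO)$ and $\hh^0(\sO(1))$, connectedness and condition (c) persist. So, by Lemma \ref{example}, $Z_u$ is a linked triple for all $u\in M$, and it is a smooth one for $u\in M'$.

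The smooth linked triples form a constructible subset of $\GG$. It contains $M'$, so its dimension is at least $84$.
\end{proof}

\section{A unirational parametrization}\label{unirat}

\subsection{Auxiliary curves of genus eight}

The unirationality of $\sM_{8,n}$ is known for $n\le11$ \cite{Logan}. To keep the argument self-contained we prove the case we need, by Severi's method of curves with assigned double points.

\begin{lemma}\label{genus8}
There is a family of smooth $10$-pointed curves of genus $8$ whose base is rational and dominates $\sM_{8,10}$.
\end{lemma}

\begin{proof}
Let $S$ be the blow-up of $Q=\PP^1\times\PP^1$ at eight general points. Denote by $E$ the sum of the exceptional curves and by $F_1,F_2$ the classes of the rulings. The class $-K_S=2F_1+2F_2-E$ contains a smooth elliptic curve $\Gamma$, and $\Gamma^2=0$. The divisors $B_k=F_1+F_2+k\Gamma$ have degree $4$ on $\Gamma$. The sequences
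\[
0\to\sO_S(B_{k-1})\to\sO_S(B_k)\to\sO_\Gamma(B_k)\to0
\]
show by induction on $k\geq 0$ that $\hh^1(B_k)=0$, that $\hh^0(B_k)=4+4k$, and that $|B_k|$ has no base points. We have $B_2^2=18$ and $B_2\cdot K_S=-4$. By Bertini, a general $D\in|B_2|=\PP^{11}$ is smooth and connected of genus $8$. Its image under $f\colon D\to Q$ has bidegree $(5,5)$ and is singular exactly at the eight points. These images form an irreducible family of dimension $16+11=27$.

No curve of class $F_1+3F_2$ passes through eight general points, so
\[
\hh^2(\sO_S(2F_1-D))=\hh^0(\sO_S(F_1+3F_2-E))=0.
\]
As $\hh^1(\sO_S(2F_1))=0$, we get $\hh^1(\sO_D(2F_1))=0$ and $\hh^0(\sO_D(2F_1))=3$. The same holds for $F_2$. Hence the tangent space $\HH^0(f^*T_Q)$ of $\Hom(D,Q)$ at $f$ has dimension $6$. So the fibers of the map from our family to $\sM_8$ have dimension at most $6$. Since $27-6=\dim\sM_8$, this map is dominant.

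Now mark ten points on $D$. The resulting family is irreducible and dominates $\sM_{8,10}$. Ten general points of $D$ impose independent conditions on $|B_2|$, because $|B_2|$ cuts a series of dimension $10$ on $D$. So the base of this family is birational to the projectivization of a rank $2$ vector bundle over an open subset of $Q^8\times Q^{10}$, and is rational.
\end{proof}

Let $\sB$ be the variety of all $(D,x,y)$, where $D\subset\PP^6$ is a smooth, connected, non-degenerate, linearly normal curve of genus $8$ and degree $14$, and $x,y\in D$ are distinct points.

\begin{corollary}\label{base}
The variety $\sB$ is irreducible and unirational of dimension $79$.
\end{corollary}

\begin{proof}
A point of $\sB$ is given by a $2$-pointed curve of genus $8$, a non-special very ample line bundle $H$ of degree $14$, and a basis of $\HH^0(H)$ up to a scalar. The conditions on $H$ are open, so $\sB$ is irreducible of dimension $23+8+48=79$. On the family $(D,x_1,\dots,x_8,x,y)$ of Lemma \ref{genus8}, take
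\[
H=\sO_D(x_1+\dots+x_8+6x).
\]
By Jacobi inversion, $H$ is general in $\Pic^{14}(D)$ when the $x_i$ are general. So the frame bundle of the vector bundle with fibers $\HH^0(H)$, defined over a dense open subset of the base, is a rational variety dominating $\sB$.
\end{proof}

\subsection{Unirationality of \texorpdfstring{$\sH_{12,8}$}{H(12,8)}}

\begin{theorem}\label{main}
The Hurwitz space $\sH_{12,8}$ and the Brill--Noether spaces $\sW^1_{12,8}\cong\sW^4_{12,14}$ are unirational.
\end{theorem}

\begin{proof}
Let $\Sigma$ be as in Theorem \ref{existence}. The three components of a smooth linked triple have different degrees, so after shrinking $\Sigma$ we may assume that each of them forms a smooth family over $\Sigma$.

\emph{The variety $\Sigma$ is unirational.} Let $(D,x,y)\in\sB$. Containing $D$ imposes at most $\hh^0(\sO_D(2))=21$ conditions on quadrics, and containing the line $\overline{xy}$ imposes at most one more. So $\hh^0(\sI_{D\cup\overline{xy}}(2))\ge6$. Equality holds on an open subset $\sB^\circ$, over which these spaces form a vector bundle. By Proposition \ref{pencil}(1) and (2), every smooth linked triple gives a point of $\sB^\circ$, with $\{x,y\}=D\cap L$. Let $P\to\sB^\circ$ be the $\PP^5$-bundle of $5$-dimensional subspaces of this vector bundle. By Corollary \ref{base}, $P$ is irreducible and unirational of dimension $84$. The image of the natural map $P\to\GG$ contains $\Sigma$, and $\dim\Sigma\ge84$. Hence $\Sigma$ is dense in this image, and so it is unirational of dimension $84$.

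\emph{The variety $\Sigma$ dominates $\sW^1_{12,8}$.} Proposition \ref{pencil}(3) defines a morphism
\[
\Phi\colon\Sigma\to\sW^1_{12,8},\qquad C\cup L\cup D\mapsto(C,A).
\]
Fix $(C,A)$ in the image. The divisor $T$ is contained in a member of the pencil $|A|$, so it depends on at most one parameter. It determines $\sO_C(1)=\omega_C\otimes A^{-1}(T)$, hence the embedding of $C$ up to $\PGL(7)$. The line $L$ is the span of $T$. By Proposition \ref{pencil}(2), $Z$ is the intersection of all quadrics through $C\cup L$. So the fibers of $\Phi$ have dimension at most $1+48$, and the image has dimension at least $84-49=35$. By Lemma \ref{irreducible}, $\Phi$ is dominant. Thus $\sW^1_{12,8}\cong\sW^4_{12,14}$ is unirational.

\emph{The Hurwitz space.} The formula for $A$ defines a line bundle on the family of curves $C$ over $\Sigma$, so the spaces $\HH^0(A)$ form a rank $2$ vector bundle on $\Sigma$. Its frame bundle is unirational. By Lemma \ref{irreducible} and the dominance of $\Phi$, a general cover in $\sH_{12,8}$ is given by a basis of $\HH^0(A)$ for some point of $\Sigma$. Hence the open set of frames defining a simply branched cover of degree $8$ dominates $\sH_{12,8}$.
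\end{proof}

\begin{remark}
If in the proof of Theorem \ref{existence} we preserve only the $28$ nodes of $N$ lying on $D_0$, then $C_0\cup L_0$ deforms to a smooth curve of genus $14$ and degree $18$. So the same $32$ lines also produce the link on which Verra's parametrization of $\sM_{14}$ is based.
\end{remark}

\begin{algorithm}
The proof yields the following construction of a general point of $\sH_{12,8}$. All choices are general.
\begin{enumerate}
\item Choose $18$ points in $\PP^1\times\PP^1$, and a curve of bidegree $(5,5)$ singular at eight of them and passing through the others, $x_1,\dots,x_8,x,y$.
\item Embed its normalization $D$ in $\PP^6$ by $|x_1+\dots+x_8+6x|$, and let $L$ be the line through $x$ and $y$.
\item Choose five quadrics containing $D\cup L$, and let $C$ be the residual curve.
\item Choose two sections of $\omega_C(-1)\otimes\sO_C(C\cap L)$. They define the cover $C\to\PP^1$.
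\end{enumerate}
\end{algorithm}

\end{document}
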